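# Exact representation of local-global limits by graphings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatami, Lovász and Szegedy proved that every local-global convergent sequence of bounded degree graphs has a limit graphing whose colourings realize a *dense subset* of the limiting statistics. They asked whether all limiting statistics can be realized. We prove that, for each radius and number of colours, the limit set is a topological ball whose boundary has finite area, and that its *whole interior* is realized exactly. This is sharp: for some sequences, every limit graphing misses a part of the boundary of positive area. The answer to their question is positive for maximum degree at most 2, and negative already for trees of maximum degree 3.

## 1. Introduction

All graphs are simple and have degrees at most $d$. A *graphing* is a Borel graph $\mathcal G$ on a standard probability space $(X,\mu)$ satisfying the mass transport principle
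$$\int\sum_y f(x,y)\,d\mu(x)=\int\sum_y f(y,x)\,d\mu(x).$$
Here $f\ge0$ is Borel and $y$ ranges over the component of $x$. This is equivalent to the definition in [HLS]; see [Lo, Chapter 18]. Finite graphs with the uniform measure are graphings.

Let $r\ge1$ and $k\ge2$. Let $U^{r,k}$ be the finite set of isomorphism types of rooted $k$-coloured graphs of radius at most $r$. For a Borel $k$-colouring $c$, not necessarily proper, let $P_r(c)=P_r(\mathcal G,c)\in\mathbb R^{U^{r,k}}$ be the law of the coloured $r$-ball around a random vertex. Let $Q_{r,k}(\mathcal G)$ be the set of all these laws.

A sequence of finite graphs $(G_n)$ is *local-global convergent* [BR, HLS] if, for all $r,k$, the sets $Q_{r,k}(G_n)$ converge in Hausdorff distance to a compact set $K_{r,k}$. A *limit graphing* is a graphing with $\overline{Q_{r,k}(\mathcal G)}=K_{r,k}$ for all $r,k$. We always assume $|V(G_n)|\to\infty$; otherwise a convergent sequence is eventually constant.

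### Previous results

The main theorem of Hatami, Lovász and Szegedy [HLS, Theorem 3.2] says that a limit graphing exists. They observed that the ultraproduct of the $G_n$ realizes all of $K_{r,k}$, but it is non-separable and so is not a graphing. Their Question 9.1 asks whether some limit graphing has all the sets $Q_{r,k}$ closed, that is, equal to $K_{r,k}$.

There are versions of the theorem for group actions ([AE]; see the survey [BK]), operators [BS] and hypergraphs [Th]. Szegedy [Sz] recently showed that convergence of coloured star statistics already implies local-global convergence. These results concern the closures of the sets of statistics. Nešetřil and Ossona de Mendez [NO] discuss a stronger, exact notion of limit, identify non-closedness as an obstacle, and work with an approximate notion instead.

For a single aperiodic transformation, exact coding theorems with prescribed marginals are due to Kieffer [Ki] and Alpern–Prasad [AP]. I know of no earlier general improvement on density for graphings, and of no earlier answer to Question 9.1.

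### New results

Interiors and boundaries are taken relative to the affine hull. Let $m=m_{r,k}$ be the dimension of the affine hull of $K_{r,k}$, and let $\mathcal H^{m-1}$ denote Hausdorff measure.

**Theorem 1.** *For every local-global convergent sequence there is a limit graphing $\mathcal G$ such that the following hold for all $r,k$.*

- **(a)** $\operatorname{int}K_{r,k}\subseteq Q_{r,k}(\mathcal G)\subseteq K_{r,k}$.
- **(b)** *Some homeomorphism from $\mathbb R^m$ onto the affine hull of $K_{r,k}$ maps the closed unit ball onto $K_{r,k}$. The boundary $\partial K_{r,k}$ is covered by finitely many graphs of Lipschitz functions, so $\mathcal H^{m-1}(\partial K_{r,k})<\infty$.*
- **(c)** *Every limit graphing $\mathcal G'$ satisfies $\mathcal H^{m-1}\big(Q_{r,k}(\mathcal G')\setminus Q_{r,k}(\mathcal G)\big)=0$.*

*Moreover, (a) holds for every limit graphing.*

Thus the unrealized statistics lie in finitely many hypersurfaces. Up to a set of area zero, no other limit realizes more than $\mathcal G$. The next theorem answers Question 9.1 for every degree bound and shows that codimension one is optimal.

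**Theorem 2.**

- **(a)** *There is a local-global convergent sequence of trees of maximum degree 3 such that, for every limit graphing $\mathcal G$ and all $r\ge1$, $k\ge2$, the set $Q_{r,k}(\mathcal G)$ is not closed.*
- **(b)** *For some $d$ there are a local-global convergent sequence and $\alpha>0$ such that every limit graphing $\mathcal G$ satisfies $\mathcal H^{m-1}\big(K_{1,2}\setminus Q_{1,2}(\mathcal G)\big)\ge\alpha$, where $m=m_{1,2}$.*
- **(c)** *If $d\le2$, every local-global convergent sequence has a limit graphing with $Q_{r,k}(\mathcal G)=K_{r,k}$ for all $r,k$.*

The method also improves the approximation by the finite graphs themselves. Let $\epsilon_n$ be the total variation distance between the law of the *uncoloured* $2r$-ball in $G_n$ and its limit.

**Theorem 3.** *For a local-global convergent sequence and given $r,k$, there is a constant $C$ such that, for every $p\in\operatorname{int}K_{r,k}$ and all $n\ge n_0(p)$,*
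$$\operatorname{dist}\big(p,Q_{r,k}(G_n)\big)\le C\big(\epsilon_n+|V(G_n)|^{-1}\big).$$

For regular graphs with girth tending to infinity, the error is therefore $O(1/|V(G_n)|)$, however slow the local-global convergence is.

## 2. Realizing the interior

Every limit graphing is atomless. Indeed, the $G_n$ have $k$-colourings with all colour densities tending to $1/k$, so an atom has mass at most $1/k$ for every $k$.

Fix an atomless graphing $\mathcal G$ and $r,k$. Write $Q=Q_{r,k}(\mathcal G)$ and $K=\overline Q$. A $2r$-ball has at most $D=(d+1)^{2r}$ vertices. Call a set *separated* if its points have pairwise distances greater than $2r$. A Borel graph with degrees less than $D$ has a proper Borel $D$-colouring [KST]. Hence $X$ splits into $D$ separated Borel sets.

Call $\tau\in U^{2r,k}$ *admissible* if its underlying uncoloured ball has positive probability in $\mathcal G$. Let $\beta>0$ be the least of these probabilities.

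A *move* is a pair $(\tau,i)$, with $\tau$ admissible and $i$ a colour. Recolouring the root of $\tau$ with $i$ changes the coloured $r$-balls around the vertices within distance $r$ of the root. Let $\Delta(\tau,i)\in\mathbb Z^{U^{r,k}}$ be the resulting change in the numbers of these balls of each type. Moves can be reversed, so the set of move vectors is symmetric. Let $L$ be its linear span.

**Lemma 4.** *If Borel colourings $c,c'$ agree outside a separated Borel set $S$, then*
$$P_r(c')-P_r(c)=\int_S\Delta(\tau_c(x),c'(x))\,d\mu(x),\tag{1}$$
*where $\tau_c(x)$ is the $c$-coloured $2r$-ball at $x$. Consequently, $K$ lies in a translate $\mathcal A$ of $L$.*

*Proof.* Each $r$-ball contains at most one point of $S$. Transport the change in the type of the ball from its centre to that point. Mass transport gives (1). Any colouring can be turned into any other by recolouring the $D$ separated sets in turn, so $Q-Q\subseteq L$. ∎

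**Lemma 5 (exact correction).** *There is $\rho>0$ with the following property. Suppose $\pi\in\overline{Q_{2r,k}(\mathcal G)}$ gives mass at least $\delta>0$ to every admissible type, and let $q$ be its radius-$r$ marginal. Then $q+v\in Q$ for every $v\in L$ with $|v|\le\rho\delta$.*

*Proof.* List the moves as $(\tau_j,i_j)$, $1\le j\le J$, with vectors $\Delta_j$. By symmetry, the set
$$Z=\Big\{\sum_j t_j\Delta_j:0\le t_j\le1\Big\}$$
contains a closed ball in $L$ of some radius $\rho_0>0$ about $0$. Put $\eta=\delta/(4JD)$. Choose a colouring $c$ that gives mass at least $\delta/2$ to every admissible type and satisfies $|P_r(c)-q|\le\rho_0\eta/2$.

We successively choose separated Borel sets $S_j\subseteq\{x:\tau_c(x)=\tau_j\}$ of measure $\eta$, each at distance greater than $2r$ from the earlier ones. The $2r$-neighbourhoods of the earlier sets have total measure at most $JD\eta=\delta/4$. So a set of measure at least $\delta/4$ is available. It has a separated subset of measure at least $\delta/(4D)\ge\eta$, and atomlessness provides $S_j$.

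Given $t_j\in[0,1]$, recolour a subset of $S_j$ of measure $t_j\eta$ with $i_j$, for every $j$. By (1), $P_r(c)+\eta Z\subseteq Q$. Since $q-P_r(c)\in L$, we may take $\rho=\rho_0/(8JD)$. ∎

To produce laws $\pi$ of this kind we use randomness. Give the vertices i.i.d. labels from a finite probability space. A *random local modification* of $c$ assigns to each vertex a new colour, as a fixed function of its coloured and labelled ball of some fixed radius $s$. The next lemma is the argument of Abért–Weiss [AW] and [HLS, Section 7].

**Lemma 6.** *For every $r'$, the law of the modified $r'$-ball, with both root and labels random, belongs to $\overline{Q_{r',k}(\mathcal G)}$.*

*Proof.* Take a refining sequence of finite Borel partitions that separates points. Label the parts of the $j$-th partition independently, give each vertex the label of its part, and apply the modification. This defines a random Borel colouring $c_j$.

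By atomlessness, the $(r'+s)$-balls around $x$ and $y$ are disjoint for almost every pair $(x,y)$. For large $j$, all their vertices lie in different parts. By dominated convergence, the mean of $P_{r'}(c_j)$ tends to the required law, and the variance of each coordinate tends to zero. Suitable outcomes therefore converge to that law. ∎

For $t\ge0$, resample the colour of each vertex uniformly with probability $1-e^{-t}$, independently of the other vertices. This defines a linear map $T_t$ on $\mathbb R^{U^{r',k}}$ for each $r'$, compatible with taking marginals. The $T_t$ form a continuous semigroup of matrices, so they extend to a one-parameter group $(T_t)_{t\in\mathbb R}$. We will reach all interior points by running the noise backwards.

**Proposition 7.** *The affine hull of $K$ is $\mathcal A$, and*
$$\operatorname{int}K=\bigcup_{t>0}T_tK\subseteq Q.$$
*Every point of $\operatorname{int}K$ is the marginal of an element of $\overline{Q_{2r,k}(\mathcal G)}$ that is positive on all admissible types.*

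*Proof.* Let $p\in K$ and $t>0$. By compactness, $p$ is the marginal of some $\pi\in\overline{Q_{2r,k}(\mathcal G)}$. By Lemma 6 and continuity, $T_t\pi$ lies in the same set. It gives each admissible type mass at least $\beta((1-e^{-t})/k)^D$. By Lemma 5, $Q$ contains a neighbourhood of $T_tp$ in $\mathcal A$. Hence $\mathcal A$ is the affine hull of $K$, and $T_tK\subseteq Q\cap\operatorname{int}K$.

It follows that $T_t\mathcal A\subseteq\mathcal A$ for $t>0$. By invertibility, $T_t\mathcal A=\mathcal A$ for all real $t$. If $p\in\operatorname{int}K$, then $T_{-t}p\in K$ for small $t>0$. Thus $p=T_t(T_{-t}p)\in T_tK$. The last assertion now follows from the first paragraph. ∎

This proves Theorem 1(a) for every limit graphing.

*Proof of Theorem 3.* Fix a limit graphing $\mathcal G$. By Proposition 7, $p$ is the marginal of some $\pi\in K_{2r,k}$ giving every admissible type mass at least some $\delta>0$. Choose colourings $c_n$ with $P_{2r}(G_n,c_n)\to\pi$.

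Starting from the constant colouring $\mathbf 1$, obtain $c_n$ by recolouring one vertex at a time. At most an $\epsilon_n$ fraction of the vertices have inadmissible balls, so
$$P_r(G_n,c_n)-P_r(G_n,\mathbf 1)\in L+O(\epsilon_n).$$
Also $P_r(G_n,\mathbf 1)=P_r(\mathcal G,\mathbf 1)+O(\epsilon_n)$ and $p-P_r(\mathcal G,\mathbf 1)\in L$. Therefore
$$p-P_r(G_n,c_n)=v_n+O(\epsilon_n),\qquad v_n\in L,\quad v_n\to0.$$
For large $n$, apply the construction in Lemma 5 to $(G_n,c_n)$, rounding all set sizes down to integers. It changes the statistics by $v_n+O(1/|V(G_n)|)$. All implied constants depend only on $d,r,k$. ∎

## 3. Proof of Theorem 1(b) and (c)

### The limit set is a ball

All elements of $\mathcal A$ have the same uncoloured marginal. So, for every $p\in\mathcal A$, the point $T_tp$ tends as $t\to\infty$ to the law $p_*$ of a uniformly coloured ball. This point lies in $K$ and is fixed by $T_t$. By Proposition 7 it is interior.

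On $L$ we have $T_t\to0$, necessarily exponentially fast. Thus $\|v\|^2=\int_0^\infty|T_sv|^2\,ds$ defines a Euclidean norm on $L$, and
$$\frac d{dt}\|T_tv\|^2=-|T_tv|^2.$$
Since the two norms are equivalent, each nonzero orbit crosses the unit sphere $\mathbb S$ of $\|\cdot\|$ exactly once, transversally. Hence $(t,v)\mapsto T_tv$ is a homeomorphism from $\mathbb R\times\mathbb S$ onto $L\setminus\{0\}$.

For $v\in\mathbb S$ let $g(v)=\min\{t:p_*+T_tv\in K\}$. The minimum exists because $K$ is compact and $p_*$ is interior. By Proposition 7, $p_*+T_tv$ lies in $K$ exactly when $t\ge g(v)$, and in $\operatorname{int}K$ exactly when $t>g(v)$. So the sets $\{g\le t\}$ are closed and the sets $\{g<t\}$ are open, and $g$ is continuous. The map
$$0\mapsto p_*,\qquad T_tv\mapsto p_*+T_{t+g(v)}v$$
is a homeomorphism $L\to\mathcal A$ taking the closed unit ball onto $K$.

### The boundary has finite area

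Modify a colouring $c$ as follows. Mark each vertex independently with probability $\varepsilon$. Then give independent uniform colours to all vertices within distance $2r$ of a marked vertex. Every admissible type now has probability at least $\beta k^{-D}\varepsilon$.

Let $q_c(\varepsilon)$ be the resulting radius-$r$ law, and put $3\kappa=\rho\beta k^{-D}$. By Lemmas 5 and 6, $K$ contains the ball in $\mathcal A$ of radius $3\kappa\varepsilon$ about $q_c(\varepsilon)$. Moreover, $q_c$ is a polynomial with $q_c(0)=P_r(c)$. Its degree and coefficients are bounded independently of $c$, because only marks within distance $3r$ of the root matter.

Given $p\in K$, choose colourings whose statistics tend to $p$ and whose polynomials converge. The limit polynomial has the form $p+\varepsilon v+O(\varepsilon^2)$, with $v\in L$. Both $|v|$ and the error constant are bounded uniformly in $p$. Approximate $v$ within $\kappa$ by a point of a fixed finite set $V\subset L$. We obtain $\varepsilon_0>0$ such that every $p\in K$ has some $v\in V$ with
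$$\{x\in\mathcal A:|x-p-\varepsilon v|<\kappa\varepsilon\}\subseteq\operatorname{int}K\qquad(0<\varepsilon\le\varepsilon_0).\tag{2}$$

Let $S_v$ be the set of boundary points satisfying (2) for a given $v$. It is empty if $v=0$. Suppose $p,p'\in S_v$ and $|p-p'|\le\varepsilon_0|v|$. After possibly exchanging them, write $p'-p=sv+w$, with $w\perp v$ and $0\le s\le\varepsilon_0$. Since $p'$ is not interior, (2) gives $s\le|w|/\kappa$.

Thus every subset of $S_v$ of diameter at most $\varepsilon_0|v|$ is the graph of a Lipschitz function on a bounded subset of $v^\perp$. Finitely many such sets cover $\partial K$. This proves (b).

### An optimal limit graphing

**Lemma 8.** *Given limit graphings $\mathcal G_1,\mathcal G_2,\dots$ of $(G_n)$, there is a limit graphing $\mathcal G$ with $Q_{r,k}(\mathcal G)\supseteq\bigcup_iQ_{r,k}(\mathcal G_i)$ for all $r,k$.*

*Proof.* We adapt the construction of [HLS, Section 6]. Let $\mathcal C=\{0,1\}^{\mathbb N}$, and choose Borel injections $\phi_i:V(\mathcal G_i)\to\mathcal C$. Approximate on $G_n$ the radius-$j$ statistics of the first $j$ bits of $\phi_i$, letting $j\to\infty$ slowly. This gives labellings $\phi_{i,n}:V(G_n)\to\mathcal C$ such that $(G_n,\phi_{i,n})$ converges locally to $(\mathcal G_i,\phi_i)$.

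The space $\Omega$ of connected rooted graphs labelled by $\mathcal C^{\mathbb N}$ is compact, metrizable and zero-dimensional. Take a subsequential weak limit of the laws of $(G_n,(\phi_{i,n})_i)$. It is involution invariant, and its $i$-th marginal is the law of $(\mathcal G_i,\phi_i)$. In particular, almost surely all vertices have different labels.

Restrict to such labelled graphs, and join two of them when they differ by moving the root to a neighbour. This gives a graphing $\mathcal G$ in which the component of each point is canonically isomorphic to the graph that the point represents [HLS, Remark 4.1 and Section 6].

Every Borel colouring of $\mathcal G_i$ has the form $f\circ\phi_i$ with $f$ Borel. Applying $f$ to the $i$-th label of the root gives a colouring of $\mathcal G$ with the same statistics.

Conversely, every Borel colouring of $\mathcal G$ can be approximated in measure by continuous colourings of $\Omega$. A continuous colouring induces colourings of the $G_n$, whose statistics converge to its own along the subsequence. Hence $Q_{r,k}(\mathcal G)\subseteq K_{r,k}$. ∎

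The set $Q_{r,k}(\mathcal G)$ is a continuous image of the Polish space of colourings modulo null sets. It is therefore analytic, and so universally measurable. By (b), the supremum of
$$\mathcal H^{m-1}\big(Q_{r,k}(\mathcal G)\cap\partial K_{r,k}\big)$$
over all limit graphings is finite. Apply Lemma 8 to a countable family approaching this supremum for every $r,k$. The resulting graphing $\mathcal G$ attains all the suprema.

If $\mathcal G'$ violated (c), its additional statistics would lie on the boundary by (a). Lemma 8 applied to $\mathcal G$ and $\mathcal G'$ would then exceed one of the suprema. This completes the proof of Theorem 1. ∎

## 4. Trees with no closed limit

We construct a family of optimization problems whose exact solutions would give uncountably many orthonormal functions in a separable Hilbert space.

Use the colours $0,1$. In a subcubic forest, call a vertex *violated* if it has degree 2 or 3 and an odd number of neighbours of colour 1. Define linear forms $A,B$ on $\mathbb R^{U^{1,2}}$ as follows. On a star with one, two or three edges, rooted at its centre, put
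$$A=\mathbf 1[\text{root is a leaf of colour }1]-2\cdot\mathbf 1[\text{root is violated}],$$
$$B=\mathbf 1[\text{root has degree 3 and colour }1].$$
On all other types put $A=B=0$. For $0<t<1$, let $\Phi_t=A-tB$. Thus a vertex of colour 1 earns a *reward* of $1$ if it is a leaf and of $-t$ if it has degree 3. Each violation incurs a *penalty* of 2.

### The trees

Let $a\ge1$ and $\theta\in(0,1]$, with $a$ and $a\theta$ integers. The *comb* $C(\theta,a)$ is the path $x_1y_1x_2y_2\cdots x_ay_a$, with a pendant path of length $1+e_i$ attached at each $x_i$, where
$$e_i=\lfloor i\theta\rfloor-\lfloor(i-1)\theta\rfloor\in\{0,1\}.$$
When $e_i=1$, call the end of this pendant path $\ell_i$.

For rational $\theta\in(0,1)$, let $a(\theta)$ be its denominator. Fix a probability distribution $\lambda$ on these rationals that is positive on each of them and satisfies $\sum\lambda(\theta)a(\theta)<\infty$.

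Given labels $(\theta_j)$, take a path $\cdots z_js_jz_{j+1}s_{j+1}\cdots$, called the *spine*. Join each $z_j$ to the vertex $x_1$ of its own copy of $C(\theta_j,a(\theta_j))$. *Cell $j$* consists of $z_j$, $s_j$ and this comb.

Choose the labels independently with law $\lambda$, and let $Y_n$ be the tree formed by cells $1,\dots,n$. By the law of large numbers, $Y_n$ almost surely converges locally to the following law $\nu$. The spine is two-way infinite and the labels are independent. The label $\theta_0$ has law $\lambda$ biased by cell size, and the others have law $\lambda$. The root is uniform in cell 0. Conditioned on the root being $s_0$, or on its being $z_0$, all labels are i.i.d. with law $\lambda$. Fix an outcome for which $Y_n$ converges to $\nu$ and $|V(Y_n)|/n$ converges to the mean cell size.

Call the vertices $s_j,x_i,\ell_i$ *variables*, and all other vertices *checks*. This is the bipartition of the tree. The score therefore splits as
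$$\Phi_t=\Psi_t+\Psi'_t,$$
where $\Psi_t$ collects the rewards at variables and the penalties at checks. The term $\Psi_t$ depends only on the colours of variables, and $\Psi_t'$ only on the colours of checks.

**Lemma 9.** *The maximum contribution to $\Psi_t$ of a comb $C(\theta,a)$ attached to the spine is $a(\theta-t)_+$. If $t\ne\theta$, it is attained exactly when all variables of the comb have colour $\mathbf 1[\theta>t]$.*

*Proof.* Write $c_i=c(x_i)$. Let $v$ count the indices $i<a$ with $c_i\ne c_{i+1}$. Let $v'$ count the indices with $e_i=1$ and $c(\ell_i)\ne c_i$. The contribution is
$$\psi=\sum_{i:e_i=1}c(\ell_i)-t\sum_ic_i-2(v+v').$$
The first sum is at most $\sum e_ic_i+v'$. Put $u_i=\lfloor i\theta\rfloor-i\theta$, so that $|u_i|<1$ and $u_0=u_a=0$. Summation by parts gives
$$\sum_i(e_i-\theta)c_i=\sum_{i<a}u_i(c_i-c_{i+1})\le v.$$
Hence $\psi\le(\theta-t)\sum c_i-v-v'$. The two constant colourings have contributions $0$ and $a(\theta-t)$, and the lemma follows. ∎

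**Proposition 10.** *Let $\mathcal G$ be any graphing whose random rooted component has law $\nu$. For all but countably many $t\in(0,1)$, the form $\Phi_t$ does not attain its supremum on $Q_{1,2}(\mathcal G)$.*

*Proof.* In almost every component, the spine is the unique two-way infinite path. Let $S$ and $Z$ be the Borel sets of spine vertices of degree 2 and 3, respectively. The labels and the bipartition are also Borel. A colouring maximizing $\Phi_t$ must maximize $\Psi_t$. We claim that
$$\sup_c\Psi_t(c)=\int_Z a(\theta_z)(\theta_z-t)_+\,d\mu(z).\tag{3}$$

The upper bound follows from Lemma 9, by transporting the score of each comb to its vertex in $Z$.

For the lower bound, colour all combs optimally and fix a label $\theta^*$. Removing the vertices of $Z$ with that label cuts almost every spine into finite paths. In each path, choose one vertex of $S$ in a Borel way and colour it 0. Propagate the colours along the path so that none of its vertices in $Z$ is violated. The loss is at most $2\lambda(\theta^*)\mu(Z)$, which can be made arbitrarily small. This proves (3).

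Suppose $t$ is irrational and $c_t$ is a maximizer. By (3), almost every comb is coloured optimally and almost no vertex of $Z$ is violated. So, in almost every component,
$$c_t(s_{j-1})+c_t(s_j)\equiv\mathbf 1[\theta_j>t]\pmod2\qquad\text{for all }j.$$
Let $\mu_S$ be the normalized restriction of $\mu$ to $S$, and put $f_t=(-1)^{c_t}\in L^2(\mu_S)$.

Take two such parameters $t<t'$. The function $f=f_tf_{t'}$ changes sign between $s_{j-1}$ and $s_j$ exactly when $\theta_j\in(t,t')$. Seen from a $\mu_S$-random root $s_0$, with a uniformly random orientation of the spine, these events are independent. Each has probability $\gamma=\lambda((t,t'))\in(0,1)$. Mass transport and Cauchy–Schwarz give
$$(2N+1)^2\Big(\int f\,d\mu_S\Big)^2\le\mathbb E\Big(\sum_{|j|\le N}f(s_j)\Big)^2=\sum_{|i|,|j|\le N}(1-2\gamma)^{|i-j|}=O(N).$$
Letting $N\to\infty$ shows that $f_t\perp f_{t'}$. The functions $f_t$ are thus orthonormal. Since $L^2(\mu_S)$ is separable, there are only countably many of them. ∎

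*Proof of Theorem 2(a).* By compactness, $(Y_n)$ has a local-global convergent subsequence. Every limit graphing $\mathcal G$ has local law $\nu$, so $Q_{1,2}(\mathcal G)$ is not compact by Proposition 10. Truncating balls and merging colours maps $Q_{r,k}(\mathcal G)$ continuously onto $Q_{1,2}(\mathcal G)$. Hence the bounded set $Q_{r,k}(\mathcal G)$ is not closed. ∎

## 5. Missing a set of positive area

To prove Theorem 2(b), we add two kinds of components to the trees $Y_n$. Long combs spread the missing points over a set of positive length. Finite gadgets then thicken each missing point in the other $m-2$ boundary directions. Throughout this section, $r=1$ and $k=2$.

### Step 1: gadgets

For a finite coloured graph $(F,c)$, let $N(F,c)=|V(F)|P_1(F,c)$ be its vector of ball counts. Consider triples $(F,c_0,c_1)$, where $F$ is a finite subcubic forest without isolated vertices and $c_0,c_1$ are colourings. Their *differences*
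$$w=N(F,c_1)-N(F,c_0)$$
form a group of integer vectors, since we can take disjoint unions and exchange the colourings. Let $L_0$ be its real span.

The forms $A,B$ are integral. They are linearly independent on $L_0$, as one sees by recolouring an end of a single edge and the centre of a three-edge star. So
$$W=\{w\in L_0:A(w)=B(w)=0\}$$
has codimension 2 in $L_0$ and is spanned by differences. Fix finitely many triples whose differences span $L_0$ and include a spanning set of $W$.

For each of these triples we build two graphs $H,H'$. Both contain the following *control vertices*:

- a *hub*;
- a *port* $p_{xy}$ for each ordered pair $(x,y)$ of adjacent vertices of $F$;
- two *links* for each port, both adjacent to that port and to the hub.

Attach at least two pendant triangles to each control vertex. Use a different number for each control vertex of each triple, and the same numbers in $H$ and $H'$. To complete $H$, add the vertices of $F$, without its edges, and join each $p_{xy}$ to $x$. To complete $H'$, join each $p_{xy}$ to $p_{yx}$ instead.

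The pendant triangles are the only triangles, so the 1-ball of a control vertex identifies it. The forms $A$ and $B$ vanish at all gadget vertices except the vertices of $F$ in $H$.

For $i\in\{0,1\}$, define *state $i$* as follows. The hub and links have colour $i$, the port $p_{xy}$ has colour $c_i(y)$, and $x\in V(F)$ has colour $c_i(x)$. The added triangle vertices have colour 0. Control vertices then have the same coloured balls in $H$ and $H'$, and vertices of $F$ have the same coloured balls in $H$ as in $(F,c_i)$. Thus
$$N(H,\text{state }i)=N(H',\text{state }i)+N(F,c_i).\tag{4}$$

Call a control vertex *satisfied* if its coloured ball is isomorphic to its ball in one of the two states, ignoring the colours of the added triangle vertices. Let $\Gamma$ be the linear form counting satisfied control vertices. It vanishes on $L_0$.

Suppose all control vertices of $H$ are satisfied. The hub forces itself and all links to have a common colour $i$. Each link then forces its port to be coloured as in state $i$. Outside its triangles, a port has three neighbours, whose majority colour is $i$. So it must match state $i$, which determines the colour of its neighbour in $F$. The colouring is therefore state $i$, apart from the added triangle vertices.

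Consequently, we can fix $M$ so large that the following holds for all $t\in(0,1)$.

> **(∗)** If the difference of a triple lies in $W$, then both states maximize $M\Gamma+\Phi_t$, on $H$ and on $H'$.

### Step 2: the sequence

Let $G_n$ be the disjoint union of $Y_{n^2}$, the combs $C(i/n,n)$ for $1\le i\le n$, and $n^2$ copies of each gadget. The degrees are bounded, and $|V(G_n)|/n^2$ tends to some $b\in(0,\infty)$. Pass to a local-global convergent subsequence, and let $\mathcal G$ be any limit graphing.

Almost every finite component of $\mathcal G$ is a gadget. By atomlessness, the possible contributions of these components to $P_1(\mathcal G,c)$ form exactly the polytope
$$R=\frac1b\sum_{\text{gadgets }H}\operatorname{conv}\{N(H,c):c\text{ a colouring}\}.$$
Let $Q'$ be the set of possible contributions of the infinite components, and let $K'=\overline{Q'}$. Then
$$Q_{1,2}(\mathcal G)=Q'+R,\qquad K_{1,2}=K'+R.$$

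Almost every infinite component is a subcubic tree. A move vector there is the difference of a triple, with $F$ the underlying 2-ball. Lemma 4 therefore gives $K'-K'\subseteq L_0$. By (4), the direction space $L$ of $R$ contains $L_0$. So $L$ is also the direction space of $K_{1,2}$, and $\dim L=m$.

The local law of the infinite components is a mixture of $\nu$, with positive weight, and a law on two-way infinite combs. The two kinds are separated by an invariant Borel set, since only the $\nu$-trees have vertices arbitrarily far from their two-way infinite path. By Proposition 10, $\Phi_t$ attains its supremum on $Q'$ for only countably many $t$.

Put $h(t)=\max_{K'}\Phi_t=\max_{K_{1,2}}\Phi_t-\max_R\Phi_t$. This is the limit of the maximum score of the forest part of $G_n$, divided by $|V(G_n)|$. That maximum is a sum of convex functions of $t$: one for $Y_{n^2}$, and two for each separate comb, coming from its variables and its checks.

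Lemma 9 applies to a separate comb with error at most 1, because only the reward at $x_1$ changes. The variable terms therefore sum to
$$\sum_{i=1}^n n(i/n-t)_++O(n)=\frac{n^2(1-t)^2}{2}+O(n).$$
Hence $h(t)-t^2/(2b)$ is convex. At points of differentiability $t<t'$, this gives
$$h'(t')-h'(t)\ge(t'-t)/b.\tag{5}$$

### Step 3: a face of codimension two

For a nonempty face $E$ of $R$, consider its normal cone
$$\mathcal N(E)=\{v\in L^*:v(x-y)\le0\text{ for all }x\in R,\ y\in E\}.$$
It is a pointed polyhedral cone of dimension $m-\dim E$. Its faces are again normal cones of faces of $R$.

Let $E_t$ be the face of $R$ maximizing $M\Gamma+\Phi_t$. By (∗) and (4), its direction space contains $W$. So every element of $\mathcal N(E_t)$ vanishes on $W$. The polyhedron
$$\{v\in\mathcal N(E_t):v|_{L_0}=\Phi_t|_{L_0}\}$$
is therefore cut out of $\mathcal N(E_t)$ by two affine equations. It contains $(M\Gamma+\Phi_t)|_L$ and contains no line, so it has a vertex. That vertex lies in a face of $\mathcal N(E_t)$ of dimension at most 2.

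There are only finitely many faces. Hence there are $t_0<t_1$ and a face $E$ of $R$, with $\dim E\ge m-2$, such that $\mathcal N(E)$ contains extensions of both $\Phi_{t_0}|_{L_0}$ and $\Phi_{t_1}|_{L_0}$. Interpolating between them gives
$$v_t=\tilde A-t\tilde B\in\mathcal N(E)\qquad(t_0\le t\le t_1),$$
where $\tilde A,\tilde B$ agree with $A,B$ on $L_0$. These two forms are independent and vanish on the direction space $L_E$ of $E$. Thus $\dim E=m-2$. None of these choices depends on $\mathcal G$.

### Step 4: the missing set

Let $I$ be the set of $t\in[t_0,t_1]$ at which $h$ is differentiable and $\Phi_t$ does not attain its supremum on $Q'$. Its complement in $[t_0,t_1]$ is countable. Define the analytic set
$$\Sigma=\{p\in K':\Phi_t(p)=h(t)\text{ for some }t\in I\}.$$

We claim that $\Sigma+E\subseteq K_{1,2}\setminus Q_{1,2}(\mathcal G)$. Let $p\in\Sigma$, with parameter $t$, and let $y\in E$. If $p+y=q+x$ with $q\in Q'$ and $x\in R$, then
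$$0=v_t(q-p)+v_t(x-y).$$
The first term is $\Phi_t(q)-h(t)<0$, and the second is at most 0. This contradiction proves the claim.

Extend $\tilde B$ linearly to the ambient space, and define
$$\Pi(x)=(\operatorname{proj}_{L_E}x,\ \tilde B(x))\in L_E\times\mathbb R.$$
For $t\in I$, every maximizer $p\in K'$ of $\Phi_t$ satisfies $B(p)=-h'(t)$. Also, $\tilde B-B$ is constant on $K'$, and $\tilde B$ is constant on $E$. So $\Pi(\Sigma+E)$ contains a translate of $E$ at height $\mathrm{const}-h'(t)$ for every $t\in I$.

By (5), these heights have outer measure at least $(t_1-t_0)/b$. By Fubini's theorem, the analytic set $\Pi(\Sigma+E)$ has $(m-1)$-dimensional measure at least $\operatorname{vol}_{m-2}(E)(t_1-t_0)/b$. Since $\Pi$ is Lipschitz, $\mathcal H^{m-1}(\Sigma+E)$ has a positive lower bound independent of $\mathcal G$. This proves Theorem 2(b). ∎

## 6. Maximum degree two

We finish with Theorem 2(c). When $d\le2$, the local limit is a countable mixture of finite paths, finite cycles and the two-way infinite path. Represent each finite graph $H$ by $H\times[0,1]$. Represent the infinite path by $\widehat{\mathbb Z}\times[0,1]$, where $\widehat{\mathbb Z}$ is the profinite completion of $\mathbb Z$ with Haar measure, and $(x,u)$ is joined to $(x\pm1,u)$. Let $\mathcal G$ be the disjoint union of these pieces, weighted according to the local limit.

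Graphings of degree at most 2 are hyperfinite. Atomless hyperfinite graphings with the same local law have the same sets $\overline{Q_{r,k}}$, by [HLS, Theorem 10.3]. So $\mathcal G$ is a limit graphing.

The set $Q_{r,k}(H\times[0,1])$ is the polytope $\operatorname{conv}Q_{r,k}(H)$.

A colouring of $\widehat{\mathbb Z}\times[0,1]$ defines a stationary process. The law of $2r+1$ consecutive colours is a circulation on the de Bruijn graph of words of length $2r$. It is therefore a convex combination of the uniform measures on the finitely many simple directed cycles. Each cycle describes a periodic colouring, which $\widehat{\mathbb Z}$ realizes through a finite quotient. The factor $[0,1]$ realizes all convex combinations. So this piece also has a polytope as its set of statistics.

Finally, $Q_{r,k}(\mathcal G)$ is the weighted sum of these uniformly bounded compact sets. It is a continuous image of their product, so it is compact. ∎
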